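\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\MF}{\op{MF}}
\newcommand{\Db}{\op{D}^{\op{b}}}
\newcommand{\RHom}{\mathbf{R}\!\op{Hom}}
\newcommand{\git}{/\!\!/}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\gm{\mathbb{G}_m}

\title[Geometric realization of equivariant factorizations]{Geometric realization of equivariant factorizations and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
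\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
Let a reductive group act on a smooth complex variety, and let $w$ be a semi-invariant function whose character is not torsion. Assume that the kernel of the character admits a quasi-projective good quotient. We prove that any finite set of equivariant factorizations of $w$, supported over a projective subset of the quotient, generates a full subcategory of the derived category of a smooth projective variety. The group need not be Abelian, the stabilizers need not be finite, and the singularities of $w$ are arbitrary. On an affine variety, it follows that every saturated category of such factorizations is geometric in the sense of Orlov.

These categories therefore carry polarizable rational Hodge structures, and the Hodge conjecture for them follows from the classical one. For Abelian models whose potential has linearly independent monomials, we reduce it to the case of Fermat hypersurfaces.
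\end{abstract}

\maketitle

\section{Introduction}

A theorem of D. Orlov \cite{Orl09} compares the graded factorizations of a homogeneous polynomial with the coherent sheaves on its projective hypersurface. In \cite{BFK}, M. Ballard, D. Favero, and L. Katzarkov developed a calculus of kernels for equivariant factorizations on any smooth variety. Combining it with Orlov's theorem, they recovered Griffiths' description of primitive cohomology and began a study of algebraic cycles in factorization categories. They also pointed out that a Hodge conjecture for these categories requires a rational structure on Hochschild homology.

Many of the categories of \cite{BFK} come with no evident projective variety. This happens when the group is non-Abelian, when the critical locus has positive dimension and is moved by the grading, or when some critical points have infinite stabilizers. One may therefore ask whether equivariant factorizations lead to Hodge theory beyond that of varieties. The sharpest form of the question is also due to Orlov \cite{Orl16}. Call a smooth and proper dg-category \newterm{geometric} if it is an admissible subcategory of the derived category of a smooth projective variety. Orlov asked whether every smooth and proper dg-category is geometric.

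Several results point toward a positive answer for factorizations. Orlov's comparison was generalized, through variation of GIT quotients, by E. Segal \cite{Seg}, D. Halpern-Leistner \cite{HL}, and Ballard, Favero, and Katzarkov \cite{VGIT}, following ideas of M. Herbst, K. Hori, and D. Page \cite{HHP}. Favero and T. Kelly used it to compare toric Landau-Ginzburg models with complete intersections in toric stacks \cite{FK}. When there is no potential, D. Bergh, V. Lunts, and O. Schn\"urer proved that smooth projective Deligne-Mumford stacks have geometric derived categories \cite{BLS}, and \v{S}. \v{S}penko and M. Van den Bergh embedded certain noncommutative resolutions into Kirwan resolutions \cite{SVdB}.

On the Hodge-theoretic side, A. Blanc's topological K-theory \cite{Bla} is the candidate for the rational structure. M. Brown and T. Dyckerhoff computed it for graded hypersurface singularities \cite{BD}, and Brown and M. Walker identified the Hodge structure for homogeneous isolated singularities \cite{BW}. The closest earlier work is that of Halpern-Leistner and D. Pomerleano \cite{HLP}. For quotient stacks and Landau-Ginzburg models satisfying suitable properness conditions, they proved degeneration of the Hodge-to-de Rham spectral sequence and, in the graded case, obtained pure Hodge structures. Their method decomposes the noncommutative motive of the category. Here we embed the category itself.

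Let us state the result. We work over $\C$. Let $G$ be a reductive group, possibly disconnected, and let $\chi: G \to \gm$ be a surjective character with kernel $K$. Let $X$ be a smooth $G$-variety and let $w$ be a regular function with $w(gx) = \chi(g)w(x)$. Assume that there is a good quotient
\[
 \pi: X \to M = X \git K
\]
with $M$ quasi-projective. We call $(X,G,w)$ a \newterm{graded model}. The assumption holds if $X$ is affine, or if $X$ is the $K$-semistable locus for a $G$-linearized ample line bundle. Write $\MF(X,G,w)$ for the idempotent completion of the dg-derived category of coherent equivariant factorizations, and $\langle \E \rangle$ for the thick subcategory generated by an object $\E$. An \newterm{embedding} is a fully-faithful quasi-functor.

\begin{theorem} \label{thm: main}
Let $(X,G,w)$ be a graded model and let $\E \in \MF(X,G,w)$. Assume that $\E$ is supported on $\pi^{-1}(C)$ for a projective $\gm$-invariant subset $C \subseteq M$. Then there are a smooth projective variety $Y$ and an embedding
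\[
 \langle \E \rangle \hookrightarrow \Db(\op{coh} Y).
\]
If $M$ is projective over an affine variety, for instance if $X$ is affine, then the assumption on the support holds if and only if $\bigoplus_i \op{Hom}(\E,\E[i])$ is finite-dimensional.
\end{theorem}

Thus, on an affine variety, the obvious necessary condition for an embedding is sufficient. Some grading is certainly needed, since the category is periodic when $\chi$ is torsion.

Call a thick subcategory of $\MF(X,G,w)$ a \newterm{saturated piece} if it is smooth and proper and is generated by an object as in Theorem~\ref{thm: main}. When $M$ is projective over an affine variety, the condition on the support is automatic.

\begin{corollary} \label{cor: Hodge}
Every saturated piece $\mathsf C$ of a graded model is geometric. In particular:
\begin{enumerate}
\item The space $K_0^{\op{top}}(\mathsf C)_{\Q}$ carries a polarizable Hodge structure of weight zero whose Hodge components are the even Hochschild homology groups of $\mathsf C$.
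\item The Hodge conjecture holds for all saturated pieces of all graded models if and only if the classical Hodge conjecture holds.
\end{enumerate}
\end{corollary}

The variety $Y$ is explicit enough to compute with. In \cite[Section 6.2]{BFK}, the Hodge conjecture is established for Morita powers of the categories of Fermat cubics and quartics. We obtain the following extension.

\begin{theorem} \label{thm: Delsarte}
Let a diagonalizable group $G$ act diagonally on $\A^n$, and let $w$ be a semi-invariant polynomial with surjective character whose monomials have linearly independent exponent vectors. The Hodge conjecture for Fermat hypersurfaces implies the Hodge conjecture for every saturated piece of $\MF(\A^n,G,w)$.
\end{theorem}

Here $G$ may have any rank and $w$ may have non-isolated singularities. By \cite{SK}, the hypothesis follows from the Hodge conjecture for Abelian varieties with complex multiplication, which is the main theorem of the recent preprint \cite{OAI}. Nothing else in this paper depends on that preprint.

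We should be clear about the limits of these results. They reduce the Hodge conjecture for factorizations to the classical conjecture, and they construct no new cycles on varieties. They do not cover non-reductive groups or $\mathbb{Z}/2$-graded categories.

The proof of Theorem~\ref{thm: main} has three steps. In Section~\ref{sec: compactify}, we pass to a model whose potential is a projective morphism. In Section~\ref{sec: group}, we remove the group $K$ by replacing its classifying stack with a projective variety on which finitely many prescribed representations have the correct cohomology. In Section~\ref{sec: potential}, we remove the potential. Adding a quadratic form of large rank makes every wall-crossing between the Landau-Ginzburg phase and the geometric phase enlarge the category, and the geometric phase is smooth whatever the singularities of $w$. Section~\ref{sec: Hodge} contains the applications.

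\section{Background on equivariant factorizations} \label{sec: background}

We follow \cite[Section 3]{BFK}. For any smooth $G$-variety $X$ and semi-invariant $w$, the category $\MF(X,G,w)$ consists of the compact objects in the absolute derived category of quasi-coherent factorizations. Each of its objects is a summand of a factorization whose components are locally-free of finite rank. The shift $[2]$ is the twist by $\chi$. The category depends only on the stack $[X/G]$, together with the line bundle and the section determined by $\chi$ and $w$. An object is \newterm{supported} on a closed invariant subset if its restriction to the complement is zero. We do not require smooth projective varieties to be connected.

\begin{lemma} \label{lem: criterion}
Let $G$ be reductive, let $\chi$ be surjective with kernel $K$, and let $f: X' \to X$ be an equivariant morphism of smooth varieties. Let $\E$ be a factorization with locally-free components of finite rank, and set $\mathcal V = \mathcal End(\E_{-1} \oplus \E_0)$. If
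\[
 \op{H}^{\bullet}(X,\mathcal V)^K \to \op{H}^{\bullet}(X',f^*\mathcal V)^K
\]
is an isomorphism, then $\mathbf{L}f^*$ is fully-faithful on $\langle \E \rangle$.
\end{lemma}

\begin{proof}
The complex $\RHom(\E,\E)$ computes the $G$-invariant hypercohomology of the unfolding of $\mathcal Hom(\E,\E)$. The terms of the unfolding are summands of the sheaves $\mathcal V(l\chi)$, and
\[
 \bigoplus_{l \in \mathbb Z} \op{H}^{\bullet}(X,\mathcal V(l\chi))^G = \op{H}^{\bullet}(X,\mathcal V)^K.
\]
Hence $f^*$ induces an isomorphism of hypercohomology spectral sequences. These have finitely many nonzero rows, so they converge. Full faithfulness passes from $\E$ to shifts, cones, and summands.
\end{proof}

\begin{lemma} \label{lem: excision}
Let $j: X \to X'$ be an equivariant open immersion of smooth varieties, and let $S \subseteq X$ be an invariant subset that is closed in $X'$. Then $\mathbf{R}j_*$ embeds the objects of $\MF(X,G,w)$ supported on $S$ into $\MF(X',G,w)$.
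\end{lemma}

\begin{proof}
Let $\E$ be supported on $S$. By base change, $\mathbf{R}j_*\E$ vanishes on $X' \setminus S$. For any quasi-coherent factorization $\F$ on $X'$, the Mayer-Vietoris triangle for the cover $X' = X \cup (X' \setminus S)$ then gives
\[
 \RHom(\mathbf{R}j_*\E,\F) \cong \RHom(\E,j^*\F).
\]
The right side commutes with coproducts in $\F$, so $\mathbf{R}j_*\E$ is compact. Taking $\F = \mathbf{R}j_*\E'$ gives full faithfulness.
\end{proof}

Next, we recall the theory of windows.

\begin{definition} \label{def: stratum}
Let a connected reductive group $\Gamma$ act on a smooth quasi-projective variety $V$. Let $\lambda$ be a one-parameter subgroup with associated parabolic $P(\lambda)$, and let $Z$ be a component of $V^{\lambda}$. Set
\[
 Z^+ = \{ v \in V \mid \lim_{t \to 0} \lambda(t)v \in Z \}, \qquad S = \Gamma \cdot Z^+.
\]
We call $S$ an \newterm{elementary stratum} if it is closed, the map $\Gamma \times^{P(\lambda)} Z^+ \to S$ is an isomorphism, and $Z$ is covered by affine open subsets invariant under the centralizer of $\lambda$. Its \newterm{width}, $\eta(S)$, is the absolute value of the weight of $\lambda$ on $\det N_{S/V}|_Z$.
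\end{definition}

\begin{theorem} \label{thm: windows}
Let $W$ be a semi-invariant function on $V$ whose character is trivial on $\lambda$.
\begin{enumerate}
\item If $(\lambda,Z)$ defines an elementary stratum $S$, then there is an embedding
\[
 \MF(V \setminus S,\Gamma,W) \hookrightarrow \MF(V,\Gamma,W).
\]
\item If $(\lambda,Z)$ and $(\lambda^{-1},Z)$ define elementary strata $S^+$ and $S^-$ with $\eta(S^+) \leq \eta(S^-)$, then there is an embedding
\[
 \MF(V \setminus S^+,\Gamma,W) \hookrightarrow \MF(V \setminus S^-,\Gamma,W).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Section 3]{VGIT}, in particular Theorem 3.5.2, and \cite{HL}. The factorizations whose weights along $Z$ lie in $[0,\eta(S))$ form a full subcategory that restricts equivalently to $V \setminus S$. In \emph{b)}, the window for $S^+$ lies inside a window for $S^-$. The functors are built from inclusions and restrictions, so they are quasi-functors and extend to idempotent completions.
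\end{proof}

\begin{theorem} \label{thm: Koszul}
Let a torus $T$ act on a smooth quasi-projective variety $U$, and let $s$ be a nonzero semi-invariant function with zero scheme $U_0$. Let $T$ act on $\A^1 = \op{Spec} \C[p]$ so that $ps$ is invariant, and let $\gm$ scale $p$ with weight one. Then there is a quasi-equivalence
\[
 \MF(U \times \A^1, T \times \gm, ps) \simeq \Db(\op{coh}_T U_0).
\]
\end{theorem}

\begin{proof}
This is due to M. U. Isik \cite{Isi} and I. Shipman \cite{Shi}. For the equivariant form, see Y. Hirano \cite[Section 4]{Hir}.
\end{proof}

\section{Compactifying the potential} \label{sec: compactify}

We begin by simplifying the group.

\begin{lemma} \label{lem: split}
In proving Theorem~\ref{thm: main}, we may assume that $G = K \times \gm$, that $\chi$ is the projection, and that $K$ is a product of general linear groups. If $G$ is diagonalizable, we may take $K$ to be a torus.
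\end{lemma}

\begin{proof}
Choose a closed embedding $\rho: G \to K'$ into a product of general linear groups, with $K'$ a torus in the diagonalizable case. Embed $G$ in $G' = K' \times \gm$ by $(\rho,\chi)$, and set $X' = G' \times^G X$. Since $\chi$ is surjective, $X'$ is the quotient of $K' \times X$ by the free action of the reductive group $K$. It is therefore a smooth variety, affine over $M$, and $X' \git K' = M$. The stacks $[X'/G']$ and $[X/G]$ are isomorphic, compatibly with the characters and potentials.
\end{proof}

We assume that $G$ has this form for the rest of this section and in the next.

\begin{definition}
A \newterm{compactification} of $(X,G,w)$ is a smooth $G$-variety $\overline X$, containing $X$ as an invariant open subset and equipped with a $G$-linearized ample line bundle, such that
\begin{enumerate}
\item $w$ extends to a projective morphism $\overline X \to \A^1$, and
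\item $X$ is a union of non-vanishing loci of $K$-invariant sections of positive powers of the line bundle.
\end{enumerate}
\end{definition}

No condition is placed on the critical points of $w$ in $\overline X \setminus X$.

\begin{lemma} \label{lem: compactification}
Every graded model has a compactification.
\end{lemma}

\begin{proof}
The variety $M$ is normal, so it has a $\gm$-linearized ample line bundle. Let $\mathcal L$ be its pullback to $X$. Replacing $\mathcal L$ by a power, choose $K$-invariant sections $s_1,\ldots,s_r$ whose non-vanishing loci $X_{s_i}$ are affine and cover $X$. After raising $\mathcal L$ and the $s_i$ to a further power, there is a finite-dimensional $G$-submodule $H \subseteq \Gamma(X,\mathcal L)$ that contains the $s_i$ and such that $H/s_i$ generates the coordinate ring of $X_{s_i}$ for each $i$.

The linear system $H$ and the function $w$ give an equivariant immersion of $X$ into $\P(H^{\vee}) \times \A^1$. Let $X_1$ be its closure. Since $X_{s_i}$ is closed in the chart $s_i \neq 0$, it is the entire non-vanishing locus of $s_i$ on $X_1$.

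Let $\nu: \overline X \to X_1$ be an equivariant resolution obtained by blowing up centers away from $X$. There is an invariant effective divisor $D$, disjoint from $X$, such that $\O(-D)$ is $\nu$-ample. For $b \gg 0$, the bundle $\nu^*\O(b)(-D)$ is ample. Each $s_i$ vanishes on the support of $D$. Hence, for $b \gg 0$, the power $s_i^b$ is a section of this bundle whose non-vanishing locus is exactly $X_{s_i}$.
\end{proof}

\begin{proposition} \label{prop: step one}
Let $\overline X$ be a compactification and let $\E$ be as in Theorem~\ref{thm: main}. Then $\langle \E \rangle$ embeds into $\MF(\overline X,G,w)$.
\end{proposition}

\begin{proof}
Let $\overline X^{\op{ss}}$ be the $K$-semistable locus. By condition \emph{b)}, the variety $M$ is open in $\overline X^{\op{ss}} \git K$ and $X$ is its preimage. Since $C$ is projective, $\pi^{-1}(C)$ is closed in $\overline X^{\op{ss}}$. Lemma~\ref{lem: excision} therefore embeds $\langle \E \rangle$ into $\MF(\overline X^{\op{ss}},G,w)$.

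Consider the Hesselink-Kempf-Kirwan-Ness stratification of the $K$-unstable locus; see \cite[Sections 12 and 13]{Kir} and \cite[Section 2.1]{HL}. Its connected strata can be ordered so that each is closed in the complement of the preceding ones. Each has the form $K \times^{P(\lambda)} Z^+$, where $\lambda$ is a one-parameter subgroup of $K$. Here $Z$ is the semistable locus in a component of $\overline X^{\lambda}$ for the centralizer of $\lambda$, with respect to a twist of the linearization.

The factor $\gm$ of $G$ is connected, commutes with $K$, and acts on the line bundle. It therefore preserves each $Z$, and the sections whose affine non-vanishing loci cover $Z$ can be chosen homogeneous for it. So the strata are elementary for $G$. As $\lambda$ lies in $K$, the character $\chi$ is trivial on it. Applying Theorem~\ref{thm: windows}\emph{a)} once for each stratum embeds $\MF(\overline X^{\op{ss}},G,w)$ into $\MF(\overline X,G,w)$.
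\end{proof}

\section{Removing the group} \label{sec: group}

Grassmannians approximate the classifying stack of a general linear group for the purposes of Chow theory \cite{Tot}. They do not do so for coherent cohomology, because polynomial representations acquire sections. A twist by a negative line bundle on a second factor corrects this. For a $K$-torsor $P \to B$ and a representation $V$, write $V_P$ for the associated bundle on $B$.

\begin{lemma} \label{lem: torsor}
Let $K$ be a product of general linear groups and let $\Sigma$ be a finite set of nontrivial irreducible representations of $K$. There are a smooth projective variety $B$ and a Zariski locally trivial $K$-torsor $P \to B$ such that
\[
 \mathbf{R}\Gamma(B,\O_B) = \C, \qquad \mathbf{R}\Gamma(B,V_P) = 0 \ \text{ for } V \in \Sigma.
\]
If $K$ is a torus, then $B$ may be taken to be a product of projective spaces.
\end{lemma}

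\begin{proof}
By the K\"unneth formula, it suffices to treat $K = \op{GL}_n$. Take
\[
 B = \op{Gr}(n,m) \times \P^m,
\]
and let $P$ be the frame bundle of $\mathcal U^{\vee} \boxtimes \O(-1)$, where $\mathcal U$ is the tautological subbundle. If $V$ has highest weight $a = (a_1 \geq \cdots \geq a_n)$, then
\[
 V_P = \mathbb{S}^a\mathcal U^{\vee} \boxtimes \O(-|a|), \qquad |a| = a_1 + \cdots + a_n.
\]

Suppose first that $a_n < 0$. For $m$ large, we have $0 \leq a_n + m - n \leq m-n-1$. Then the sequence
\[
 (a_1,\ldots,a_n,0,\ldots,0) + (m-1,m-2,\ldots,0)
\]
has a repeated entry, and $\mathbb{S}^a\mathcal U^{\vee}$ is acyclic by Bott's theorem.

If $a_n \geq 0$, then $|a| > 0$ because $V$ is nontrivial. In this case $\O(-|a|)$ is acyclic on $\P^m$ once $m \geq |a|$. A single large $m$ serves for all of $\Sigma$.
\end{proof}

\begin{proposition} \label{prop: step two}
Let $\overline X$ be a compactification and let $\E \in \MF(\overline X,G,w)$. There is a torsor $P \to B$ as in Lemma~\ref{lem: torsor} such that $\langle \E \rangle$ embeds into $\MF(X_P,\gm,w)$, where $X_P = P \times^K \overline X$. The variety $X_P$ is smooth and $w: X_P \to \A^1$ is projective.
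\end{proposition}

\begin{proof}
Replacing $\E$ by an object of which it is a summand, assume that its components are locally-free of finite rank. Let $\mathcal V$ be as in Lemma~\ref{lem: criterion}.

Since $w$ is projective, $\op{H}^{\bullet}(\overline X,\mathcal V)$ is a finitely generated $\C[w]$-module. It is thus generated by a finite-dimensional $K$-submodule. As $w$ is $K$-invariant, only finitely many irreducible representations of $K$ occur in it. Choose $P$ for the set $\Sigma$ of the nontrivial ones, and let $\gm$ act trivially on $P$.

Let $f: P \times \overline X \to \overline X$ be the projection. The $K$-invariant cohomology of $f^*\mathcal V$ is the cohomology of its descent to $X_P$. The Leray spectral sequence for $X_P \to B$ reads
\[
 \op{H}^a\left(B, \op{H}^b(\overline X,\mathcal V)_P\right) \Rightarrow \op{H}^{a+b}(P \times \overline X,f^*\mathcal V)^K.
\]
By the choice of $P$, the left side is $\op{H}^b(\overline X,\mathcal V)^K$ for $a=0$ and vanishes for $a>0$. Lemma~\ref{lem: criterion} now embeds $\langle \E \rangle$ into
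\[
 \MF(P \times \overline X,G,w) \simeq \MF(X_P,\gm,w).
\]
Finally, $X_P \to B$ is a bundle with smooth fiber $\overline X$, and the linearized ample bundle on $\overline X$ descends to a relatively ample bundle for the proper map $X_P \to B \times \A^1$.
\end{proof}

\section{Removing the potential} \label{sec: potential}

In this section, $X$ is a smooth variety with an action of $\gm$, and $w: X \to \A^1$ is a projective morphism with $w(t \cdot x) = tw(x)$. We allow $w=0$. Let $X_0$ be the zero fiber. On $\A^{2N}$, with coordinates $z = (u_1,v_1,\ldots,u_N,v_N)$, set $q = \sum_j u_jv_j$. Let $T = \gm$ act on $X \times \A^{2N}$ by
\[
 t(x,z) = (t^2 \cdot x, tz),
\]
so that $w+q$ has weight two. Define
\[
 Y_N = \{ (x,z) \in X \times (\A^{2N} \setminus 0) \mid w(x) + q(z) = 0 \}/T.
\]

\begin{lemma} \label{lem: Y}
The quotient $Y_N$ is a smooth projective variety.
\end{lemma}

\begin{proof}
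The hypersurface $w+q=0$ is smooth where $z \neq 0$, since $dq$ does not vanish there. This part of it is the base change of $w$ along $-q: \A^{2N} \setminus 0 \to \A^1$. It is therefore projective over $\A^{2N} \setminus 0$, with a $T$-linearized relatively ample bundle. It descends along the $T$-torsor $\A^{2N} \setminus 0 \to \P^{2N-1}$ to a smooth variety that is projective over $\P^{2N-1}$.
\end{proof}

\begin{proposition} \label{prop: step three}
For all sufficiently large $N$, there is an embedding
\[
 \MF(X,\gm,w) \hookrightarrow \Db(\op{coh} Y_N).
\]
\end{proposition}

Enlarging a model until a comparison points in the Fano direction is a familiar device; compare \cite{KKLL}. We need two lemmas. The first is the easy half of Kn\"orrer periodicity \cite{Kno}.

\begin{lemma} \label{lem: Knorrer}
There is an embedding of $\MF(X,\gm,w)$ into $\MF(X \times \A^{2N},T,w+q)$.
\end{lemma}

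\begin{proof}
Restriction along the squaring map $T \to \gm$ is fully-faithful, because its finite kernel acts trivially on all restricted objects. Let $\mathcal K$ be the tensor product of the rank one factorizations $(u_j,v_j)$. The endomorphism complex of $(u_j,v_j)$ is the folded Koszul complex of $u_j,v_j$. Hence the identity of $\mathcal K$ gives a $T$-equivariant homotopy equivalence
\[
 \C \to \Gamma(\A^{2N},\mathcal Hom(\mathcal K,\mathcal K))
\]
of factorizations of zero on a point. For $\E$ and $\F$ locally-free, the pushforward of $\mathcal Hom(\E \boxtimes \mathcal K,\F \boxtimes \mathcal K)$ along the affine projection to $X$ is thus homotopy equivalent to $\mathcal Hom(\E,\F)$. So $\E \mapsto \E \boxtimes \mathcal K$ is fully-faithful.
\end{proof}

Let $Z_1,\ldots,Z_m$ be the components of $X^{\gm}$. They lie in $X_0$. Let $X_i^+$, respectively $X_i^-$, be the set of points whose limit as $t \to 0$, respectively $t \to \infty$, lies in $Z_i$. The second lemma records standard properties of these Bia{\l}ynicki-Birula cells.

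\begin{lemma} \label{lem: BB}
We have $X = \bigcup_i X_i^+$ and $X_0 = \bigcup_i X_i^-$. The components can be numbered so that $\bigcup_{i \geq j} X_i^+$ and $\bigcup_{i \leq j} X_i^-$ are closed for each $j$, and $X_j^+ \cap X_i^- = \emptyset$ for $i<j$.
\end{lemma}

\begin{proof}
The first statement holds because $w$ is proper of weight one. Embed $X$ equivariantly as a closed subvariety of $\P(H) \times \A^1$, for a representation $H$. Let $a(x)$ and $b(x)$ be the lowest and highest weights occurring in a vector of $H$ that represents $x$. They agree and are constant on each $Z_i$. Number the components so that this value is non-decreasing.

The sets $\{a \geq c\}$ in $X$ and $\{b \leq c\}$ in $X_0$ are closed. On a level set of $a$, the limit at $0$ is a morphism, so each $X_i^+$ is open and closed in its level set. The same holds for $b$ and the $X_i^-$. This gives the closedness. Finally, $a(x) \leq b(x)$ on $X_0$, with equality only at fixed points. This gives the last claim.
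\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: step three}]
Set
\[
 V = X \times \A^{2N} \times \A^1, \qquad W = p(w+q),
\]
where $p$ is the last coordinate. Let $\Gamma = T \times \gm$ act by
\[
 (t,r)(x,z,p) = (t^2 \cdot x, tz, rt^{-2}p).
\]
Then $W$ has character $r$, which is trivial on $T$. The components of $V^T$ are the $Z_i$, and their attracting sets as $t \to 0$ and $t \to \infty$ are
\[
 S_i^+ = X_i^+ \times \A^{2N} \times 0, \qquad S_i^- = X_i^- \times 0 \times \A^1.
\]
By Lemma~\ref{lem: BB}, the following subsets of $V$ are open:
\[
 V_j = V \setminus \Big( \bigcup_{i \leq j} S_i^- \cup \bigcup_{i > j} S_i^+ \Big), \qquad
 U_j = V \setminus \Big( \bigcup_{i < j} S_i^- \cup \bigcup_{i > j} S_i^+ \Big).
\]
By the same lemma, $S_j^+$ and $S_j^-$ are closed subsets of $U_j$, with complements $V_{j-1}$ and $V_j$. The torus $\Gamma$ acts trivially on $Z_j$, so both are elementary strata.

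Let $\alpha_j$ be the sum of the positive weights of the original $\gm$-action on the normal bundle of $Z_j$ in $X$, and let $-\beta_j$ be the sum of the negative ones. Then
\[
 \eta(S_j^+) = 2\beta_j + 2, \qquad \eta(S_j^-) = 2\alpha_j + 2N.
\]
Take $N \geq 1 + \max_j \beta_j$. Theorem~\ref{thm: windows}\emph{b)}, applied to each $U_j$, gives a chain of embeddings
\[
 \MF(V_0,\Gamma,W) \hookrightarrow \MF(V_1,\Gamma,W) \hookrightarrow \cdots \hookrightarrow \MF(V_m,\Gamma,W).
\]

It remains to identify the two ends. We have $V_0 = \{p \neq 0\}$. The group $\Gamma$ acts transitively on the nonzero values of $p$, and the stabilizer of $p=1$ is $\{r = t^2\} \cong T$. Therefore
\[
 \MF(V_0,\Gamma,W) \simeq \MF(X \times \A^{2N},T,w+q),
\]
which contains $\MF(X,\gm,w)$ by Lemma~\ref{lem: Knorrer}.

At the other end, $V_m = U \times \A^1$ with $U = (X \times \A^{2N}) \setminus (X_0 \times 0)$. A zero of $w+q$ with $z=0$ lies in $X_0 \times 0$. So the zero scheme of $w+q$ in $U$ is exactly the $T$-torsor over $Y_N$. Theorem~\ref{thm: Koszul} gives $\MF(V_m,\Gamma,W) \simeq \Db(\op{coh} Y_N)$.
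\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Apply Lemmas~\ref{lem: split} and~\ref{lem: compactification}, and then compose the embeddings of Propositions~\ref{prop: step one}, \ref{prop: step two}, and~\ref{prop: step three}. The target is the derived category of a smooth projective variety by Lemma~\ref{lem: Y}. This proves the first statement. It also shows that the support condition forces $\bigoplus_i \op{Hom}(\E,\E[i])$ to be finite-dimensional.

Conversely, assume that this space is finite-dimensional and that $M$ is projective over an affine variety. Then $A = \Gamma(X,\O_X)^K$ is finitely generated and $M \to \op{Spec} A$ is projective. The ring $A$ is graded by the powers of $\chi$. Since twisting by $\chi$ is $[2]$, multiplication defines a graded homomorphism
\[
 A \to \bigoplus_{l \in \mathbb Z} \op{Hom}(\E,\E[2l]).
\]
Its kernel $I$ is a homogeneous ideal of finite codimension, so its zero locus $C \subseteq M$ is projective and invariant.

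A homogeneous element $a \in I$ acts on $\E|_{X_a}$ both invertibly and by zero. Hence $\E|_{X_a} = 0$. Finitely many of the $X_a$ cover $X \setminus \pi^{-1}(C)$, and Mayer-Vietoris shows that $\E$ vanishes there.
\end{proof}

\begin{remark}
Every factorization is supported on the set of critical points of $w$ in the zero fiber. If the image of this set in $M$ is projective, Theorem~\ref{thm: main} therefore applies to every object. The variety $Y$ must in general depend on the object. For example, if $X$ is a point and $K = \gm$, the whole category has infinitely many mutually orthogonal exceptional objects.
\end{remark}

\section{Consequences for Hodge theory} \label{sec: Hodge}

\subsection{Rational structures}

For a dg-category $\mathsf C$, Blanc \cite{Bla} constructs natural maps
\[
 K_0(\mathsf C) \to K_0^{\op{top}}(\mathsf C) \to \op{HP}_0(\mathsf C).
\]
Negative cyclic homology gives a natural filtration on the last term.

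\begin{theorem} \label{thm: Perry}
Let $\mathsf C$ be geometric. Then $K_0^{\op{top}}(\mathsf C) \otimes \C \cong \op{HP}_0(\mathsf C)$, and the filtration defines a Hodge structure of weight zero whose components are the groups $\op{HH}_{2p}(\mathsf C)$. For $\mathsf C = \Db(\op{coh} Y)$, the rational Hodge structure is $\bigoplus_p \op{H}^{2p}(Y,\Q)(p)$, and the map from $K_0$ is the Chern character.
\end{theorem}

\begin{proof}
See \cite{Bla} and \cite[Section 5]{Per}.
\end{proof}

\begin{definition}
A geometric category $\mathsf C$ satisfies the \newterm{Hodge conjecture} if the image of $K_0(\mathsf C)$ spans the Hodge classes in $K_0^{\op{top}}(\mathsf C)_{\Q}$.
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor: Hodge}]
By Theorem~\ref{thm: main}, the category $\mathsf C$ embeds into some $\Db(\op{coh} Y)$. A saturated subcategory of a proper category is admissible \cite{BK,Orl16}, so $\mathsf C$ is geometric.

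The embedding and its adjoint exhibit $K_0^{\op{top}}(\mathsf C)_{\Q}$ as a summand of the polarizable Hodge structure $\bigoplus_p \op{H}^{2p}(Y,\Q)(p)$, compatibly with $K_0$. This proves \emph{a)}. It also shows that the Hodge conjecture for $Y$ implies the Hodge conjecture for $\mathsf C$.

For the other direction of \emph{b)}, let $X$ be smooth and projective, let $G = \gm$ act trivially, and take $\chi = \op{id}$ and $w=0$. Then $\MF(X,G,w)$ is $\Db(\op{coh} X)$.
\end{proof}

\begin{remark}
The Hodge structure is defined without reference to $Y$, and every quasi-functor between saturated pieces respects it. This applies in particular to the induction and restriction functors used in \cite[Section 6.2]{BFK}.
\end{remark}

\subsection{Potentials with independent monomials}

Say that a variety is \newterm{of Fermat type} if it is the zero set, in a torus, of a linear combination of affinely independent characters. We allow the empty combination, whose zero set is the torus.

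\begin{lemma} \label{lem: Fermat}
Assume the Hodge conjecture for Fermat hypersurfaces. Let $Y$ be a smooth projective variety with a finite filtration by closed subsets $Y_k$ such that each $S_k = Y_k \setminus Y_{k-1}$ is of Fermat type. Then $Y$ satisfies the Hodge conjecture.
\end{lemma}

\begin{proof}
We use U. Jannsen's homological form of the conjecture \cite{Jan}. For a variety $S$, let $L_p(S)$ be the part of lowest weight, $-2p$, in the Borel-Moore homology $\op{H}^{\op{BM}}_{2p}(S,\Q)$. Call $S$ \emph{good} if the Hodge classes of each $L_p(S)$ are spanned by cycle classes.

The map on $L_p$ is surjective for restriction to an open subset and for pushforward along a finite \'etale cover. Polarizable Hodge structures form a semisimple category, so Hodge classes lift along these maps. Hence open subsets and finite \'etale quotients of good varieties are good.

A hypersurface of Fermat type has an equation $c_0 + c_1y_1 + \cdots + c_sy_s = 0$, where the $y_i$ are linearly independent characters. After an isogeny of the torus, the $y_i$ become the $d$-th powers of distinct coordinates, for some $d$. So every variety of Fermat type has a finite \'etale cover that is open in a projective space, or in the product of one with a Fermat hypersurface. It is therefore good.

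The exact sequences
\[
 L_p(Y_{k-1}) \to L_p(Y_k) \to L_p(S_k) \to 0
\]
remain exact on Hodge classes, and cycles on $S_k$ extend to $Y_k$ by taking closures. By induction, $Y$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Delsarte}]
We run the proof of Theorem~\ref{thm: main} with toric choices. By Lemma~\ref{lem: split}, we may replace $\A^n$ by a smooth affine toric variety $X$ on which $G = K \times \gm$ acts through the dense torus, with $K$ a torus. The potential becomes $w = c_1m_1 + \cdots + c_rm_r$, where the $m_i$ are linearly independent characters and $c_i \neq 0$. Set $m_0 = 1$.

Take the projective closure of a monomial embedding of $X$, blow up the fractional ideal $(m_0,\ldots,m_r)$, and resolve torically. None of these modifications changes $X$. We obtain a smooth projective toric variety $X^{\dagger} \supseteq X$ on which $m_0,\ldots,m_r$ are generating sections of a line bundle. As in Lemma~\ref{lem: compactification}, the boundary of $X$ is the support of an invariant effective ample divisor. Let
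\[
 \overline X = \{ c_1m_1 + \cdots + c_rm_r = \tau m_0 \} \subset X^{\dagger} \times \A^1,
\]
where $\tau$ is the coordinate on $\A^1$.

We claim that $\overline X$ meets $O \times \A^1$ transversally for every torus orbit $O$. If $m_0$ does not vanish on $O$, differentiate with respect to $\tau$. Otherwise, the equation restricts to a nonempty combination of affinely independent characters of $O$, whose zero scheme is a smooth, possibly empty, hypersurface. Hence $\overline X$ is smooth and is the closure of the graph of $w$. It is thus a compactification.

The base $B$ in Proposition~\ref{prop: step two} is now a product of projective spaces, so the torsor $P$ is a toric variety. Eliminating $\tau$, we see that $Y_N$ is the hypersurface
\[
 c_1m_1 + \cdots + c_rm_r + (u_1v_1 + \cdots + u_Nv_N)m_0 = 0
\]
in the toric variety
\[
 \left( P \times X^{\dagger} \times (\A^{2N} \setminus 0) \right)/(K \times T).
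\]
The monomials in this equation are affinely independent, and the same is true of those that do not vanish on a given orbit. So $Y_N$ meets each orbit in a variety of Fermat type.

By Lemma~\ref{lem: Fermat}, the variety $Y_N$ satisfies the Hodge conjecture. Every saturated piece is admissible in $\Db(\op{coh} Y_N)$ for suitable $P$ and $N$, so it satisfies the Hodge conjecture as well.
\end{proof}

\end{document}
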